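# Beyond 1/(1+L) for Network Revenue Management with Markovian-Correlated Customer Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study network revenue management (NRM) when requests are driven by a time-inhomogeneous Markov chain. If each product uses at most $L$ resources, the policy of Jiang (2023) earns a $1/(1+L)$ fraction of the optimal expected reward. We give a deterministic polynomial-time bid price policy that earns at least a $1/L$ fraction on every instance. Its guarantee improves with the smallest capacity $B$. For fixed $B$ it is $\Omega(L^{-1/B})$, and this exponent is optimal unless P = NP. For $B\ge\ln(1+L)$ it is $\Omega(1/\log L)$. The capacity-dependent bounds also hold under customer choice.

We then show that every upper bound that separates over the resources can be off by a factor $\ln L$, however large the capacities are. A second policy, based on simulation, passes this barrier. For an arbitrary Markov chain, it earns a $1-\varepsilon$ fraction of the optimum once $B$ is of order $\varepsilon^{-2}\log(L/\varepsilon)$. For fixed $\varepsilon$, it runs in quasi-polynomial time, and in polynomial time if $L$ and the ratio between rewards are bounded.

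## 1. Introduction

In network revenue management, a seller holds limited stocks of $m$ resources and meets one customer in each of $T$ periods. Each customer offers a reward for a bundle of at most $L$ resources. The seller must accept or decline at once, and seeks the largest expected total reward. The optimal policy solves a dynamic program (DP) whose size is exponential in $m$, so one looks for efficient policies that provably earn a large fraction of its value.

Much of the theory takes the requests of different periods to be independent. This excludes markets in which present demand carries information about future demand. Jiang (2023) therefore lets the requests be generated by an arbitrary time-inhomogeneous Markov chain, and proves that a bid price policy has approximation ratio $1/(1+L)$. The same ratio had been obtained for independent arrivals by Ma et al. (2020). To our knowledge, it is still the best ratio known for the general Markovian model.

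This leaves two questions. First, can $1/(1+L)$ be improved on all instances? Against the fluid linear program (LP) it cannot when $L$ is a prime power, even with independent arrivals (Ma et al. 2024). Second, does the problem become easier when capacities are large? With independent arrivals it does, because demand concentrates around its mean. An arbitrary Markov chain has no such property. We answer both questions positively.

### 1.1. Main Results and Contributions

Throughout, $B$ denotes the smallest capacity.

**1.1.1. A bid price policy with a better ratio on every instance.** Define

$$
\rho_\lambda=\lambda\left(1+\frac{L}{(1+\lambda/B)^B-1}\right),\qquad \rho(L,B)=\min\Big\{L,\ \min_{\lambda\ge1}\rho_\lambda\Big\}. \tag{1}
$$

Theorem 1 gives a policy with approximation ratio $1/\rho(L,B)$. The policy keeps one bid price for each unit of each resource. It computes them in one backward pass, without solving an LP.

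For $L=2$, which covers hub-and-spoke networks, the ratio rises from $1/3$ to $1/2$. In general $\rho(L,B)\le 2B((1+L)^{1/B}-1)$, so the loss falls from linear to logarithmic in $L$ once $B\ge\ln(1+L)$. Table 1 lists some values. Theorem 2 extends the ratio $1/\rho_\lambda$ to the choice-based model.

| | $L=2$ | $L=3$ | $L=5$ | $L=10$ | $L=100$ |
|---|---|---|---|---|---|
| Jiang (2023), any $B$ | 3 | 4 | 6 | 11 | 101 |
| Theorem 1, $B=1$ | 2 | 3 | 5 | 10 | 100 |
| Theorem 1, $B=10$ | 2 | 2.89 | 3.93 | 5.33 | 10.25 |
| Theorem 1, $B=100$ | 2 | 2.76 | 3.61 | 4.64 | 7.70 |

*Table 1. Upper bounds on the optimal reward divided by the reward of the policy.*

**1.1.2. Tightness of the bound.** For fixed $B$, the exponent in $L^{-1/B}$ cannot be improved unless P = NP (Proposition 2). For large $B$, our loss is $(1+o(1))\ln L$. This is best possible, including the leading constant, against any upper bound that separates over the resources (Proposition 1).

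**1.1.3. A near-optimal policy for large capacities.** Theorem 3 gives a policy with ratio

$$
(1-\varepsilon)\cdot\max\left\{\frac{1}{2e(2L)^{1/B}},\ 1-\sqrt{\frac{2\ln(LB)}{B}}-\frac1B\right\}. \tag{2}
$$

It needs no mixing condition and no relation between $B$ and $T$. Its running time is polynomial when $\varepsilon$, $L$ and the ratio between rewards are fixed, and quasi-polynomial when only $\varepsilon$ is fixed. The exponent is large, so this second policy is mainly of theoretical interest.

### 1.2. Other Related Literature

We first discuss approximation ratios, then correlated arrivals, and finally the sources of our techniques.

For independent arrivals, Ma et al. (2024) exceed $1/(1+L)$ in special cases, including Poisson arrivals and $L$-partite networks. Their impossibility result does not apply to us, because we do not compare with the fluid LP. Papadimitriou et al. (2021) showed the benefit of comparing directly with the optimal online policy in bipartite matching. As far as we know, the ratio $1/L$ for general $L$ is new even for independent arrivals. With deterministic arrivals and unit capacities, NRM is weighted set packing. There, local search attains about $2/(L+1)$ (Berman 2000), and no efficient algorithm improves on the order $1/L$ unless NP $\subseteq$ BPP (Lee et al. 2025).

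For correlated arrivals, Bai et al. (2023) obtain asymptotic optimality when the number of customers is random. Li et al. (2025a) treat $K$ stages of Markov-dependent demand whose transition probabilities are all at least $p>0$. Their ratio is the larger of $1/(4L)$ and $1-O(\sqrt{(B+K/p^6)\log B}/B)-L/B$. Further asymptotic results are due to Li et al. (2025b) and Lan et al. (2024). According to the review in Cetin et al. (2025), earlier near-optimal methods restrict the correlations or have exponential complexity.

The work closest to Theorem 3 is that of Cetin et al. (2025). They allow arbitrary correlations and evaluate a gradient method by recursive simulation, an idea found independently by Zhang and Jaillet (2025). We borrow this idea. Their running time depends on $T$ far more mildly than ours. However, their error is an additive $\varepsilon T$, which gives no approximation ratio when the optimal reward is small compared with $T$.

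Our comparison of a lower and an upper value function follows Ma et al. (2020) and Jiang (2023). The operation of raising the cheapest unit of each resource comes from the streaming $b$-matching algorithm of Huang and Sellier (2021), which builds on the local-ratio algorithm of Paz and Schwartzman (2017). For deterministic arrivals, our first price recursion is theirs run backward in time, and they prove the factor $L$ in that case. We show that the operation is compatible with taking expectations, and we add a screening test that produces the dependence on $B$. The geometric weights in this test, and the update in Section 7, are inspired by the multiplicative prices of Garg and Könemann (2007) and Buchbinder and Naor (2009).

## 2. Problem Formulation

Resource $i\in[m]$ has an integer capacity $C_i\ge B\ge1$. Product $j\in[n]$ has a reward $r_j\ge0$ and needs one unit of each resource in a set $\mathcal A_j$, where $|\mathcal A_j|\le L$. We write $\mathbf a_j$ for the indicator vector of $\mathcal A_j$.

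The states $s_1,\dots,s_T$ form a Markov chain on a finite set $\mathcal S$, with a known initial law and known transition probabilities $p_t(s,s')$. In period $t$ the seller observes $s_t$ and receives a request for product $j(s_t)$. The request can be served only if every resource it needs is in stock. We write $\mathsf{OPT}$ for the expected reward of the best online policy, and $\mathsf{ALG}$ for that of the policy under study. Running times count arithmetic operations and random draws.

We assume $C_i\le T$, since a larger capacity never binds and its resource can be deleted. Outside Section 6, we also assume that $r_j=0$ when $\mathcal A_j=\emptyset$. Such requests can always be served, which adds the same amount to $\mathsf{ALG}$ and $\mathsf{OPT}$.

We record the inventory by the vector $\mathbf b$ of units already sold, so $\mathbf 0\le\mathbf b\le\mathbf C$. For any quantity $f^t(s)$, a bar denotes its expected value in the next period:

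$$
\bar f^{\,t}(s)=\sum_{s'\in\mathcal S}p_t(s,s')\,f^{t+1}(s').
$$

All such quantities are zero in period $T+1$. When $t$ and $s$ are fixed, we omit them and write $r,\mathcal A,\mathbf a$ for the data of product $j(s)$.

## 3. Upper Bounds on the Optimal Policy

We bound $\mathsf{OPT}$ through the Bellman inequalities. Call $U^t(\mathbf b,s)$ a *certificate* if $U^{T+1}=0$ and, for all $t$, $s$ and $\mathbf b$,

$$
U(\mathbf b)\ge\bar U(\mathbf b),\qquad\text{and}\qquad U(\mathbf b)\ge r+\bar U(\mathbf b+\mathbf a)\ \text{ whenever }\mathbf b+\mathbf a\le\mathbf C. \tag{3}
$$

The DP value function equals the larger of the two right-hand sides. By backward induction, every certificate dominates it, which gives the following standard fact.

**Lemma 1.** *Every certificate satisfies $\mathsf{OPT}\le\mathbb E[U^1(\mathbf 0,s_1)]$.*

### 3.1. Discussion on Separable Bounds

A certificate is *separable* if it has the form $\theta^t(s)+\sum_iW_i^t(b_i,s)$. The LP of Jiang (2023) optimizes over certificates of this form. So do the Markovian versions of the affine approximation of Adelman (2007) and the piecewise-linear approximation of Kunnumkal and Talluri (2016). None of these bounds becomes tight for general chains as the capacities grow. The proof is in Appendix A.

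**Proposition 1.** *Let $h_L=1+\frac12+\dots+\frac1L$. For all $L$, $B$ and $\delta>0$, there is an instance with all capacities equal to $B$ on which every separable certificate satisfies $\mathbb E[U^1(\mathbf 0,s_1)]\ge(h_L-\delta)\,\mathsf{OPT}$.*

## 4. Description of the Policy

For each period $t$, state $s$ and resource $i$, we keep a sorted list of bid prices

$$
0\le\nu^t_{i,0}(s)\le\nu^t_{i,1}(s)\le\dots\le\nu^t_{i,C_i-1}(s).
$$

The entry $\nu_{i,b}$ is the price of the next unit after $b$ units have been sold. An average of sorted lists is sorted, so the expected prices $\bar\nu_{i,b}$ are also nondecreasing in $b$. We set $\bar\nu_{i,C_i}=+\infty$. A request is served exactly when

$$
r\ge\sum_{i\in\mathcal A}\bar\nu_{i,b_i}. \tag{4}
$$

The infinite price makes this rule feasible.

### 4.1. Computing the Bid Prices

Suppose that no unit has been sold. A request then has surplus $r-\sum_{i\in\mathcal A}\bar\nu_{i,0}$. We protect this surplus from earlier customers by adding it to the cheapest unit of each resource in $\mathcal A$.

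Doing so for every request with positive surplus gives the ratio $1/L$. With larger capacities it pays to be more selective, and to protect only requests that cover an average of each price list. We therefore fix a probability vector $(\mu_{i,0},\dots,\mu_{i,C_i-1})$ for each resource, and define

$$
\beta_i=\sum_{b=0}^{C_i-1}\mu_{i,b}\,\nu_{i,b},\qquad
g=\Big(r-\sum_{i\in\mathcal A}\bar\nu_{i,0}\Big)\cdot\mathbb 1\Big\{r\ge\sum_{i\in\mathcal A}\bar\beta_i\Big\}. \tag{5}
$$

The *gain* $g$ is nonnegative, because $\bar\beta_i\ge\bar\nu_{i,0}$. We use two choices of $\mu$.

- The *point weights* have $\mu_{i,0}=1$. They give $g=[r-\sum_{i\in\mathcal A}\bar\nu_{i,0}]^+$.
- The *geometric weights* with parameter $\lambda\ge1$ are
$$
\mu_{i,b}=\frac{(u_i-1)\,u_i^{C_i-1-b}}{u_i^{C_i}-1},\qquad u_i=1+\frac{\lambda}{C_i}. \tag{6}
$$

**Algorithm 1 (Unit Bid Price Policy).**

1. For $t=T,\dots,1$ and each $s\in\mathcal S$:
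   - compute $\bar\nu$, and compute $g$ by (5);
   - for $i\in\mathcal A$, obtain the list $\nu_i$ from $\bar\nu_i$ by adding $g$ to its smallest entry and sorting;
   - for $i\notin\mathcal A$, set $\nu_i=\bar\nu_i$.
2. For $t=1,\dots,T$, observe $s_t$ and $\mathbf b$, and serve the request if and only if (4) holds.

Step 1 takes $O(T|\mathcal S|^2\sum_iC_i)$ operations.

## 5. Analysis of the Policy

We compare both $\mathsf{ALG}$ and $\mathsf{OPT}$ with the expected total gain. Define

$$
G^t(s)=\bar G^t(s)+g^t(s),\qquad \Gamma=\mathbb E[G^1(s_1)].
$$

We first show that $\mathsf{ALG}\ge\Gamma$. We then build certificates of value at most $L\Gamma$ and $\rho_\lambda\Gamma$ for the two choices of weights.

Both steps use the partial sums $\Phi_i(b)=\sum_{k<b}\nu_{i,k}$, for $0\le b\le C_i$. If $i\notin\mathcal A$, then $\Phi_i=\bar\Phi_i$. If $i\in\mathcal A$, then

$$
\psi_i(b):=\Phi_i(b)-\bar\Phi_i(b)=\min\{\bar\nu_{i,b}-\bar\nu_{i,0},\ g\}. \tag{7}
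$$

Indeed, both sides vanish at $b=0$. For $b\ge1$, the $b$ smallest entries of the new list are $\bar\nu_{i,1},\dots,\bar\nu_{i,b-1}$ together with the smaller of $\bar\nu_{i,b}$ and $\bar\nu_{i,0}+g$. In particular, $\psi_i(C_i)=g$.

### 5.1. A Lower Bound on the Reward of Algorithm 1

We show that the reward still to be collected is at least the expected future gain minus the prices of the units already sold. The formal proofs for this section are in Appendix B.

**Lemma 2.** *For any weights $\mu$, Algorithm 1 satisfies $\mathsf{ALG}\ge\Gamma$.*

### 5.2. Constructing Two Certificates

For the point weights, we value an inventory by the prices of its unsold units. Each gain enters at most $L$ lists. No intercept is needed, and the intercept is what contributes the term $1$ in $1+L$.

**Lemma 3.** *With the point weights, $U(\mathbf b)=\sum_i(\Phi_i(C_i)-\Phi_i(b_i))$ is a certificate, and $\mathbb E[U^1(\mathbf 0,s_1)]\le L\Gamma$.*

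For the geometric weights, we value every unsold unit of resource $i$ at $\beta_i$. If a request passes the test in (5), its gain is at least the sum of the spreads $\bar\beta_i-\bar\nu_{i,0}$ over all its resources. In most lists, the raised entry therefore moves toward the expensive end, where the weights are small.

**Lemma 4.** *With the geometric weights, let $\theta=\bar\theta+[r-\sum_{i\in\mathcal A}\bar\beta_i]^+$. Then $U(\mathbf b)=\theta+\sum_i(C_i-b_i)\beta_i$ is a certificate, and $\mathbb E[U^1(\mathbf 0,s_1)]\le\rho_\lambda\Gamma$.*

### 5.3. Proof of the Approximation Ratio

**Theorem 1.** *Algorithm 1 satisfies $\mathsf{ALG}\ge\mathsf{OPT}/L$ with the point weights, and $\mathsf{ALG}\ge\mathsf{OPT}/\rho_\lambda$ with the geometric weights. With the best of these choices,*

$$
\mathsf{ALG}\ge\frac{\mathsf{OPT}}{\rho(L,B)}.
$$

*Moreover:*

1. *$\rho(L,B)\le\min\{L,\ 2B((1+L)^{1/B}-1)\}$ for all $L$ and $B$;*
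2. *$\rho(L,B)\le2(e-1)\ln(1+L)$ if $B\ge\ln(1+L)$;*
3. *$\rho(L,B)\le(1+o(1))\ln L$ if $L\to\infty$ and $B/\ln L\to\infty$.*

*Proof.* By Lemmas 1, 2 and 3, the point weights give $\mathsf{OPT}\le L\Gamma\le L\cdot\mathsf{ALG}$. With Lemma 4 in place of Lemma 3, the geometric weights give $\mathsf{OPT}\le\rho_\lambda\mathsf{ALG}$.

For part 1, take $\lambda=B((1+L)^{1/B}-1)\ge\ln(1+L)$. If $L\ge2$, then $\lambda\ge1$ and $\rho_\lambda=2\lambda$. If $L=1$, then $\rho(L,B)\le1\le2\lambda$. Part 2 follows from part 1, since $e^x-1\le(e-1)x$ on $[0,1]$. For part 3, choose $\lambda$ with $(1+\lambda/B)^B=1+L\ln L$. Then $\lambda=(1+o(1))\ln L$ and $\rho_\lambda=\lambda(1+1/\ln L)$. ∎

Our certificates are separable, so part 3 matches Proposition 1. The exponent in part 1 is also optimal. This follows from a reduction of Chekuri and Khanna (2004), which we restate in terms of $L$.

**Proposition 2.** *Fix $B\ge1$ and $0<\delta<1/B$. Unless P = NP, no deterministic polynomial-time policy has approximation ratio $\Omega(L^{\delta-1/B})$ on instances with all capacities equal to $B$.*

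## 6. Extension to Customer Choice

Now the seller offers an assortment $J$ of products that are in stock. It is taken from a family $\mathcal J$ that is closed under subsets. In state $s$, the customer buys $j\in J$ with probability $\phi_j(J,s)$, and buys nothing with the remaining probability.

As in Jiang (2023), we assume substitutability: $\phi_j(J',s)\ge\phi_j(J,s)$ whenever $j\in J'\subseteq J$. We also assume that the single-period assortment problem can be solved.

We use the geometric weights. At each $(t,s)$, let

$$
\sigma_j=r_j-\sum_{i\in\mathcal A_j}\bar\beta_i,\qquad g_j=r_j-\sum_{i\in\mathcal A_j}\bar\nu_{i,0}.
$$

Let $\hat J$ maximize $\sum_{j\in J}\phi_j(J,s)\sigma_j$ over $\mathcal J$. By substitutability, removing the products with $\sigma_j<0$ does not lower this objective. We may thus assume $g_j\ge\sigma_j\ge0$ on $\hat J$. Write $\hat\phi_j=\phi_j(\hat J,s)$.

**Algorithm 2 (Assortment Unit Bid Price Policy).**

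1. For $t=T,\dots,1$ and each $s$, let $\nu^{(j)}$ be the result of the update in Algorithm 1 with resource set $\mathcal A_j$ and gain $g_j$. Set
$$
\nu=\sum_{j\in\hat J}\hat\phi_j\,\nu^{(j)}+\Big(1-\sum_{j\in\hat J}\hat\phi_j\Big)\bar\nu .
$$
2. In period $t$, offer the products $j\in\hat J$ with $r_j\ge\sum_{i\in\mathcal A_j}\bar\nu_{i,b_i}$.

**Theorem 2.** *For every $\lambda\ge1$, Algorithm 2 satisfies $\mathsf{ALG}\ge\mathsf{OPT}/\rho_\lambda$.*

The proof is in Appendix C. Since $\rho_1=1+L/((1+1/B)^B-1)$, the theorem recovers the ratio $1/(1+L)$ at $B=1$ and improves it for every $B\ge2$.

## 7. Near-Optimality with Large Capacities

By Proposition 1, a ratio close to one cannot be proved with a separable certificate when $L\ge2$. We therefore let the prices depend on the whole history. The plan is to run $K$ virtual selling rounds on the same arrivals, average their decisions, and round the average.

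### 7.1. Description of the Simulation Policy

We first work in a slightly different model. The reward $r_t$ and resource set $\mathcal A_t$ of period $t$ may be any efficiently computable functions of $s_1,\dots,s_t$. The states need not be Markov, provided that we can sample the future given the past. We assume for now that $r_t\in\{0\}\cup[1,R]$.

Fix $0<\eta\le1/10$ and set

$$
K=\Big\lceil\frac1{\eta^2}\ln\frac{2LR}{\eta^2}\Big\rceil,\qquad M=\frac R\eta,\qquad N=\Big\lceil\Big(\frac{LMT}{\eta}\Big)^2\Big\rceil .
$$

Round $k$ makes a virtual decision $y^k_t\in\{0,1\}$ in each period. We call the pair $(k,t)$ *selected* if $y^k_t=1$.

**Weights.** A complete sample path and its virtual decisions define weights $w_i$ as follows. Start from $w_i=0$ and process the rounds $k=1,\dots,K$ in order. At the start of a round, multiply every weight by $1-\eta$. Then go through $t=1,\dots,T$. If $(k,t)$ is selected, update each $i\in\mathcal A_t$ by

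$$
w_i\leftarrow\Big(1+\frac\eta{C_i}\Big)w_i+\frac{\eta^2r_t}{LC_i}\qquad\text{provided that }w_i<M. \tag{8}
$$

If $w_i\ge M$, the update of $i$ is *skipped*. Let $w^k_{i,t}$ be the weight just before $(k,t)$ is processed. Let $w^k_i$ be the weight at the end of round $k$.

**Virtual decisions.** The weight $w^k_{i,t}$ depends on future arrivals through the earlier rounds, so we estimate it. In period $t$, keep the observed states and the virtual decisions already made. Repeat the following experiment $N$ times independently.

1. Sample the future states given $s_1,\dots,s_t$.
2. On this continuation, compute the decisions of rounds $1,\dots,k-1$ in periods $t+1,\dots,T$. Do so recursively, with fresh randomness.
3. Evaluate $\sum_{i\in\mathcal A_t}w^k_{i,t}$.

Let $\hat P^k_t$ be the average of the $N$ results, and set

$$
y^k_t=\mathbb 1\{r_t>0\text{ and }r_t\ge\hat P^k_t\}. \tag{9}
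$$

The recursion is well founded, because round $k$ calls only earlier rounds.

**Algorithm 3 (Simulation Policy, with parameter $\alpha\in(0,1]$).** In each period $t$:

1. Compute $y^1_t,\dots,y^K_t$ by (9).
2. Order the selected pairs by period, and within a period by round. *Keep* a selected pair $(k,t)$ if, for every $i\in\mathcal A_t$, it is among the first $\lfloor(1+4\eta)KC_i\rfloor$ selected pairs that use $i$.
3. Let $x_t$ be the number of kept pairs of period $t$, divided by $(1+4\eta)K$.
4. *Mark* the customer with probability $\alpha x_t$. Serve a marked customer if the resources are in stock.

### 7.2. Analysis of the Simulation Policy

By construction, $x_t\in[0,1]$ and $\sum_{t:\,i\in\mathcal A_t}x_t\le C_i$ on every sample path. The weights play two roles. They act as dual prices, which shows that the average round earns nearly $\mathsf{OPT}$. They also grow exponentially with overuse, which shows that few pairs are discarded. The formal proofs for this section are in Appendix D.

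**Lemma 5.** *If $r_t\in\{0\}\cup[1,R]$ for all $t$, then $\mathbb E[\sum_tr_tx_t]\ge(1-7\eta)\,\mathsf{OPT}$.*

A change of measure, of the kind used to change numeraire in finance, limits the range of the rewards.

**Lemma 6.** *Every instance of Section 2 can be transformed in polynomial time into an instance of Section 7.1 with $R=T^2/\eta$. A policy with ratio $\gamma$ for the new instance gives a policy with ratio $(1-\eta)\gamma$ for the original one.*

**Theorem 3.** *Consider an instance of Section 2, and let $R_0$ be the ratio of its largest reward to its smallest positive reward. For every $\varepsilon\in(0,1)$, there is a feasible randomized policy whose approximation ratio is at least (2). Its running time is a polynomial in the input size times $(2LT/\varepsilon)^{O(K)}$, where*

$$
K=O\Big(\frac1{\varepsilon^2}\log\frac{2L\min\{R_0,T\}}{\varepsilon}\Big).
$$

*Proof.* Let $\eta=\varepsilon/10$. If $R_0\le T^2/\eta$, rescale the positive rewards into $[1,R_0]$. Otherwise apply Lemma 6. Then run Algorithm 3 with $R=\min\{R_0,T^2/\eta\}$.

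Step 4 is standard randomized rounding with alteration (see Bansal et al. 2012). Condition on all states and all simulations. This fixes $x$, and the marks are then independent. The number $X_i$ of marked customers before period $t$ who use resource $i$ has mean at most $\alpha C_i$. Hence

$$
\mathbb P(X_i\ge C_i)\le\alpha^{C_i}\,\mathbb E[\alpha^{-X_i}]\le(\alpha e^{1-\alpha})^{C_i}\le(\alpha e^{1-\alpha})^B .
$$

By a union bound, customer $t$ is served with probability at least $\gamma x_t$, where $\gamma=\alpha[1-L(\alpha e^{1-\alpha})^B]^+$. Lemmas 5 and 6 give $\mathsf{ALG}\ge(1-8\eta)\gamma\,\mathsf{OPT}$.

Taking $\alpha=1/(e(2L)^{1/B})$ gives $\gamma\ge\alpha/2$, the first term in (2). For the second term, let $\delta=\sqrt{2\ln(LB)/B}$. We may assume $\delta<1$, and we take $\alpha=1-\delta$. Then $\alpha e^{1-\alpha}\le e^{-\delta^2/2}$, so $\gamma\ge1-\delta-1/B$.

Finally, let $\tau_k$ be the time needed to compute rounds $1,\dots,k$ along one path. Then $\tau_k\le\tau_{k-1}+TN(\tau_{k-1}+\pi)$, where $\pi$ is polynomial in $K$ and the input size. Thus $\tau_K\le(TN+1)^K\pi$. Since $R\le T^2/\eta$, we have $N=(2LT/\varepsilon)^{O(1)}$. ∎

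## 8. Concluding Remarks

We have improved the approximation ratio for Markovian NRM from $1/(1+L)$ to $1/L$ on all instances, and to $\Omega(1/\log L)$ when capacities are at least logarithmic in $L$. We have also shown that large capacities alone permit a ratio close to one, although separable upper bounds cannot certify it.

Two questions remain open. We do not know whether $1/L$ can be improved in polynomial time when $B=1$ and $L\ge2$. We also do not know whether the ratio (2) can be reached in polynomial time when $L$ or $R_0$ is unbounded.

## References

- Adelman, D. (2007). Dynamic bid prices in revenue management. *Operations Research* 55(4).
- Bai, Y., O. El Housni, B. Jin, P. Rusmevichientong, H. Topaloglu, D. P. Williamson (2023). Fluid approximations for revenue management under high-variance demand. *Management Science* 69(7).
- Bansal, N., N. Korula, V. Nagarajan, A. Srinivasan (2012). Solving packing integer programs via randomized rounding with alterations. *Theory of Computing* 8.
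- Berman, P. (2000). A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. *SWAT*.
- Buchbinder, N., J. Naor (2009). Online primal-dual algorithms for covering and packing. *Mathematics of Operations Research* 34(2).
- Cetin, S., Y. Chen, D. A. Goldberg (2025). Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.
- Chekuri, C., S. Khanna (2004). On multidimensional packing problems. *SIAM Journal on Computing* 33(4).
- Garg, N., J. Könemann (2007). Faster and simpler algorithms for multicommodity flow and other fractional packing problems. *SIAM Journal on Computing* 37(2).
- Huang, C.-C., F. Sellier (2021). Semi-streaming algorithms for submodular function maximization under $b$-matching, matroid, and matchoid constraints. arXiv:2107.13071.
- Jiang, J. (2023). Constant approximation for network revenue management with Markovian-correlated customer arrivals. arXiv:2305.05829.
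- Kunnumkal, S., K. Talluri (2016). On a piecewise-linear approximation for network revenue management. *Mathematics of Operations Research* 41(1).
- Lan, H., G. Gallego, Z. Wang, Y. Ye (2024). LP-based control for network revenue management under Markovian demands. Working paper.
- Lee, E., O. Svensson, T. Thiery (2025). Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. *STOC*.
- Li, W., P. Rusmevichientong, H. Topaloglu (2025a). Revenue management with calendar-aware and dependent demands: Asymptotically tight fluid approximations. *Operations Research* 73(3).
- Li, W., P. Rusmevichientong, H. Topaloglu (2025b). History-dependent fluid approximations and performance guarantees for revenue management with Markov-modulated demands. Working paper.
- Ma, W., C. MacRury, J. Zhang (2024). Online contention resolution schemes for network revenue management and combinatorial auctions. arXiv:2403.05378.
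- Ma, Y., P. Rusmevichientong, M. Sumida, H. Topaloglu (2020). An approximation algorithm for network revenue management under nonstationary arrivals. *Operations Research* 68(3).
- Papadimitriou, C., T. Pollner, A. Saberi, D. Wajc (2021). Online stochastic max-weight bipartite matching: Beyond prophet inequalities. *EC*.
- Paz, A., G. Schwartzman (2017). A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model. *SODA*.
- Zhang, J., P. Jaillet (2025). Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. Preprint.
- Zuckerman, D. (2007). Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory of Computing* 3.

## Appendix A. Missing Proofs for Section 3

**Proof of Proposition 1.** Fix an integer $D>T$ and $q\in(0,1)$. The resources are the pairs $(\ell,d)\in[L]\times[D]$. A state is a vector $(d_1,\dots,d_L)\in[D]^L$. It requests the resources $(\ell,d_\ell)$, $\ell\in[L]$, for a reward of $1$. The initial state is uniform. Between periods, each coordinate is independently redrawn uniformly with probability $q$.

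*Upper bound on $\mathsf{OPT}$.* Cut the horizon into blocks. A new block starts as soon as every coordinate has been redrawn since the start of the current block. The coordinate redrawn last is constant on the block, so at most $B$ customers are served in each block.

The block lengths are i.i.d., and each is the maximum of $L$ independent geometric variables. Each geometric variable is the ceiling of an exponential variable with rate $\kappa=-\ln(1-q)$. The mean block length is therefore at least $h_L/\kappa$. By the elementary renewal theorem,

$$
\mathsf{OPT}\le(1+o(1))\,BT\kappa/h_L\qquad\text{as }T\to\infty,\text{ uniformly in }D. \tag{10}
$$

*Lower bound on a separable certificate.* Let $z_{i,t}$ be the smaller of $B$ and the number of requests for resource $i$ before period $t$. For $i\in\mathcal A_{j(s)}$, put

$$
f_t=\mathbb P(z_{i,t}<B\mid s_t=s).
$$

The coordinates are independent and symmetric, so $f_t$ depends on neither $i$ nor $s$.

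Fix $(t,s)$. We construct a random vector $\mathbf b$ in which each $b_i$ has the law of $z_{i,t}$ given $s_t=s$, and in which the events $\{b_i<B\}$, $i\in\mathcal A$, all coincide. To do so, toss one coin with bias $f_t$, and draw each $b_i$, $i\in\mathcal A$, from the corresponding conditional law. Draw the other coordinates from their marginal laws.

Apply the second inequality of (3) on the common event, and the first inequality on its complement. In both cases $b_i$ moves to $\min\{B,b_i+\mathbb 1\{i\in\mathcal A\}\}$, which is also how $z_{i,t}$ moves. Since $U$ is separable, the expectations of both sides depend only on the marginal laws of the $b_i$. Averaging over $s$ and using the Markov property, we get

$$
\mathbb E[U^t(\mathbf z_t,s_t)]\ge f_t+\mathbb E[U^{t+1}(\mathbf z_{t+1},s_{t+1})].
$$

Hence $\mathbb E[U^1(\mathbf 0,s_1)]\ge\sum_tf_t$.

For $t\le B$ we have $f_t=1$. For $t>B$, the requested resource has $z_{i,t}<B$ if its coordinate was redrawn in the last $B$ transitions and the latest draw gave a value not seen before. So

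$$
f_t\ge(1-(1-q)^B)(1-T/D).
$$

Combine this with (10), and let $D\to\infty$ and then $T\to\infty$. The resulting lower bound on $\mathbb E[U^1(\mathbf 0,s_1)]/\mathsf{OPT}$ tends to $h_L(1-(1-q)^B)/(B\kappa)$. This tends to $h_L$ as $q\to0$. ∎

## Appendix B. Missing Proofs for Section 5

**Proof of Lemma 2.** Let $H(\mathbf b)=G-\sum_i\Phi_i(b_i)$. We claim that

$$
H(\mathbf b)-\bar H(\mathbf b)=g-\sum_{i\in\mathcal A}\psi_i(b_i)\le\Big[r-\sum_{i\in\mathcal A}\bar\nu_{i,b_i}\Big]^+. \tag{11}
$$

The equality follows from the definitions. For the inequality, recall that every $\psi_i$ is nonnegative. If $g=0$, or if $\psi_i(b_i)=g$ for some $i\in\mathcal A$, the middle expression is at most zero. Otherwise $g=r-\sum_{i\in\mathcal A}\bar\nu_{i,0}$, and (7) gives $\psi_i(b_i)=\bar\nu_{i,b_i}-\bar\nu_{i,0}$ for all $i\in\mathcal A$. The middle expression then equals $r-\sum_{i\in\mathcal A}\bar\nu_{i,b_i}$. This proves (11).

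We show by backward induction that the policy earns at least $H^t(\mathbf b,s)$ in expectation from period $t$ on. This is trivial at $T+1$. Let $x\in\{0,1\}$ be the decision (4) in period $t$. By the induction hypothesis, the policy earns at least

$$
rx+\bar H(\mathbf b+x\mathbf a)=\bar H(\mathbf b)+\Big[r-\sum_{i\in\mathcal A}\bar\nu_{i,b_i}\Big]^+\ge H(\mathbf b).
$$

The lemma follows, because $H^1(\mathbf 0,s)=G^1(s)$. ∎

**Proof of Lemma 3.** By (7),

$$
U(\mathbf b)-\bar U(\mathbf b)=\sum_{i\in\mathcal A}(g-\psi_i(b_i)),
$$

and every term is nonnegative. This gives the first inequality of (3).

The second inequality asks that this sum be at least $\Delta=r-\sum_{i\in\mathcal A}\bar\nu_{i,b_i}$ when $\mathbf b+\mathbf a\le\mathbf C$. We may assume $\Delta>0$. Then $r>0$, so $\mathcal A$ contains some resource $i_0$. Also $g=r-\sum_{i\in\mathcal A}\bar\nu_{i,0}$, since this quantity is at least $\Delta$. Therefore

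$$
\Delta=g-\sum_{i\in\mathcal A}(\bar\nu_{i,b_i}-\bar\nu_{i,0})\le g-\psi_{i_0}(b_{i_0})\le U(\mathbf b)-\bar U(\mathbf b).
$$

So $U$ is a certificate. Finally, $U(\mathbf 0)-\bar U(\mathbf 0)=|\mathcal A|\,g\le Lg$, and backward induction gives $U^t(\mathbf 0,s)\le LG^t(s)$. ∎

**Proof of Lemma 4.** Raising one entry of a list lowers none of its order statistics. Hence $\nu_{i,b}\ge\bar\nu_{i,b}$ for all $b<C_i$, and so $\beta_i\ge\bar\beta_i$. Put $\sigma=r-\sum_{i\in\mathcal A}\bar\beta_i$. Then

$$
U(\mathbf b)\ge\bar U(\mathbf b)+[\sigma]^+\qquad\text{and}\qquad r+\bar U(\mathbf b+\mathbf a)=\bar U(\mathbf b)+\sigma .
$$

So $U$ is a certificate.

By backward induction, it remains to prove that

$$
U(\mathbf 0)-\bar U(\mathbf 0)=[\sigma]^++\sum_{i\in\mathcal A}C_i(\beta_i-\bar\beta_i)\le\rho_\lambda\,g. \tag{12}
$$

If $\sigma<0$, then $g=0$ and both sides vanish. Suppose $\sigma\ge0$, and fix $i\in\mathcal A$. We have $\mu_{i,b-1}=u_i\mu_{i,b}$, $\psi_i(0)=0$ and $\psi_i(C_i)=g$. Summation by parts gives

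$$
\beta_i-\bar\beta_i=\sum_{b=0}^{C_i-1}\mu_{i,b}\big(\psi_i(b+1)-\psi_i(b)\big)
=(u_i-1)\sum_{b=0}^{C_i-1}\mu_{i,b}\,\psi_i(b)+\frac{u_i-1}{u_i^{C_i}-1}\,g .
$$

By (7), the last sum is at most $\bar\beta_i-\bar\nu_{i,0}$. Moreover, $C_i(u_i-1)=\lambda$ and $u_i^{C_i}\ge(1+\lambda/B)^B$. Thus

$$
C_i(\beta_i-\bar\beta_i)\le\lambda(\bar\beta_i-\bar\nu_{i,0})+\frac{\lambda g}{(1+\lambda/B)^B-1}.
$$

Sum this over $i\in\mathcal A$, and use $\sum_{i\in\mathcal A}(\bar\beta_i-\bar\nu_{i,0})=g-\sigma$. We obtain

$$
U(\mathbf 0)-\bar U(\mathbf 0)\le\sigma+\lambda(g-\sigma)+\frac{L\lambda g}{(1+\lambda/B)^B-1}=\rho_\lambda g-(\lambda-1)\sigma .
$$

Since $\lambda\ge1$, this proves (12). ∎

**Proof of Proposition 2.** Zuckerman (2007) shows that, for every $\delta'>0$, it is NP-hard to approximate the maximum independent set of a $v$-vertex graph within a factor $v^{1-\delta'}$.

Given such a graph, let one customer with reward $1$ arrive for each vertex. For each clique of size $B+1$, create a resource of capacity $B$ that is used by the vertices of the clique. Give each vertex a private resource of capacity $B$ as well. Then $L\le v^B$. A set of customers is feasible exactly when it contains no clique of size $B+1$.

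Inside a feasible set of at least $k^B$ vertices, we can efficiently find an independent set of size $k$. This is clear for $B=1$. For $B>1$, if some vertex has at least $k^{B-1}$ neighbors in the set, we recurse on those neighbors, which contain no clique of size $B$. Otherwise the greedy algorithm finds $k$ independent vertices.

Now suppose that a policy has ratio $\Omega(L^{\delta-1/B})$, and hence ratio $\Omega(v^{B\delta-1})$. If the independence number is at least $v^{1-\delta/2}$, the policy serves $\Omega(v^{B\delta/2})$ customers. From these we extract an independent set of size $\Omega(v^{\delta/2})$. If the independence number is smaller, a single vertex is within a factor $v^{1-\delta/2}$ of it. In both cases we have an $O(v^{1-\delta/2})$-approximation, which implies P = NP. ∎

## Appendix C. Missing Proofs for Section 6

**Proof of Theorem 2.** Each list $\nu_i$ is an average of sorted lists, so it is sorted. Define

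$$
G=\bar G+\sum_{j\in\hat J}\hat\phi_jg_j,\qquad \theta=\bar\theta+\sum_{j\in\hat J}\hat\phi_j\sigma_j .
$$

Define $H$ as in the proof of Lemma 2, and $U$ as in Lemma 4. The quantities $\Phi_i$ and $\beta_i$ are linear in $\nu$. Also, every $j\in\hat J$ passes the test in (5). We may therefore apply (11) and (12) to each $j\in\hat J$ and sum with the weights $\hat\phi_j$. This gives

$$
H(\mathbf b)-\bar H(\mathbf b)\le\sum_{j\in\hat J}\hat\phi_j\Big[r_j-\sum_{i\in\mathcal A_j}\bar\nu_{i,b_i}\Big]^+,\qquad
U(\mathbf 0)-\bar U(\mathbf 0)\le\rho_\lambda(G-\bar G). \tag{13}
$$

Let $J\subseteq\hat J$ be the assortment offered. Suppose that $H$ is a lower bound on the reward of the policy from period $t+1$ on. From period $t$ on, the policy then earns at least

$$
\bar H(\mathbf b)+\sum_{j\in J}\phi_j(J,s)\Big(r_j-\sum_{i\in\mathcal A_j}\bar\nu_{i,b_i}\Big).
$$

The set $J$ consists of the products of $\hat J$ whose bracket is nonnegative, and $\phi_j(J,s)\ge\hat\phi_j$ for these products. By (13), the expression is at least $H(\mathbf b)$. Backward induction gives $\mathsf{ALG}\ge\mathbb E[G^1(s_1)]$.

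Next, $\beta_i\ge\bar\beta_i$ as before. By the choice of $\hat J$, every assortment $J'\in\mathcal J$ of products in stock satisfies

$$
U(\mathbf b)\ge\bar U(\mathbf b)+\sum_{j\in J'}\phi_j(J',s)\,\sigma_j
=\bar U(\mathbf b)+\sum_{j\in J'}\phi_j(J',s)\big(r_j+\bar U(\mathbf b+\mathbf a_j)-\bar U(\mathbf b)\big).
$$

These are the Bellman inequalities of the choice model. With (13), they give

$$
\mathsf{OPT}\le\mathbb E[U^1(\mathbf 0,s_1)]\le\rho_\lambda\,\mathbb E[G^1(s_1)]\le\rho_\lambda\,\mathsf{ALG}.\qquad∎
$$

## Appendix D. Missing Proofs for Section 7

**Proof of Lemma 5.** A weight increases only when it is below $M$. Hence, at all times,

$$
w_i+\eta/L\le(1+\eta)M+\eta^2R+\eta\le2M. \tag{14}
$$

*Step 1: the sampling error.* Let $\xi^k_t$ denote all the randomness used to compute $\hat P^k_t$, including that of the recursive calls. These seeds are independent of each other and of the true states. Let $\mathcal F_t$ be generated by the states and seeds of periods $1,\dots,t$. Each $y^k_t$ is $\mathcal F_t$-measurable. Define

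$$
P^k_t=\mathbb E\Big[\sum_{i\in\mathcal A_t}w^k_{i,t}\ \Big|\ \mathcal F_t\Big].
$$

The weights $w^k_{i,t}$ do not depend on $\xi^k_t$. Given the other variables that generate $\mathcal F_t$, the $N$ samples are therefore i.i.d. with mean $P^k_t$. By (14) they lie in $[0,2LM]$. So the conditional mean of $|\hat P^k_t-P^k_t|$ is at most $LM/\sqrt N\le\eta/T$.

Put $e^k_t=|\hat P^k_t-P^k_t|\cdot\mathbb 1\{r_t>0\}$. Serving only customer $t$ is feasible, so $\mathbb P(r_t>0)\le\mathsf{OPT}$. Hence

$$
\sum_t\mathbb E[e^k_t]\le\eta\,\mathsf{OPT}. \tag{15}
$$

We also have

$$
0\le[r_t-P^k_t]^+\le y^k_t(r_t-P^k_t)+e^k_t. \tag{16}
$$

This is trivial if $r_t=0$. If $r_t>0$, it follows from $r_t\ge\hat P^k_t$ when $y^k_t=1$, and from $r_t<\hat P^k_t$ when $y^k_t=0$.

*Step 2: the reward of the selected pairs.* Define

$$
V_k=\mathbb E\sum_tr_ty^k_t,\qquad
\Pi_k=\mathbb E\sum_ty^k_tP^k_t=\mathbb E\sum_ty^k_t\sum_{i\in\mathcal A_t}w^k_{i,t},\qquad
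D_k=\mathbb E\sum_iC_iw^k_i .
$$

Let $x^*$ be an optimal deterministic online policy. It is adapted to $(\mathcal F_t)$ and feasible on every path. Since $w^k_{i,t}\le w^k_i$,

$$
\mathbb E\sum_tx^*_tP^k_t=\mathbb E\sum_tx^*_t\sum_{i\in\mathcal A_t}w^k_{i,t}\le D_k .
$$

Thus $\mathsf{OPT}\le D_k+\mathbb E\sum_t[r_t-P^k_t]^+$. With (15) and (16), we obtain

$$
(1-\eta)\,\mathsf{OPT}\le D_k+V_k-\Pi_k,\qquad \Pi_k\le V_k+\eta\,\mathsf{OPT}. \tag{17}
$$

The update (8) gives $D_k\le(1-\eta)D_{k-1}+\eta(\Pi_k+\eta V_k)$, with $D_0=0$. Summing over $k$ yields $\sum_kD_k\le\sum_k(\Pi_k+\eta V_k)$. Let $V=\sum_kV_k$. Summing the first inequality of (17), we conclude that

$$
V\ge\frac{1-\eta}{1+\eta}\,K\,\mathsf{OPT}. \tag{18}
$$

*Step 3: the reward of the discarded pairs.* Fix a sample path and a resource $i$. Let $n_i$ be the number of updates of $i$ that are not skipped. The quantity $w_i+\eta/L$ starts at $\eta/L$. The start of a round multiplies it by at least $1-\eta$. An update that is not skipped multiplies it by at least $1+\eta/C_i$, because $r_t\ge1$. By (14) and the choice of $K$,

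$$
n_i\ln\Big(1+\frac\eta{C_i}\Big)\le\ln\frac{2LR}{\eta^2}+K\ln\frac1{1-\eta}\le K\eta\Big(\eta+\frac1{1-\eta}\Big).
$$

Since $\ln(1+\eta/C_i)\ge\eta/((1+\eta)C_i)$ and $\eta\le1/10$, it follows that

$$
n_i\le(1+\eta)\Big(\eta+\frac1{1-\eta}\Big)KC_i\le(1+4\eta)KC_i .
$$

So the number of selected pairs that use $i$ exceeds $\lfloor(1+4\eta)KC_i\rfloor$ by at most the number of skipped updates of $i$. The total number of discarded pairs is therefore at most the total number of skipped updates.

A skipped update has $y^k_t=1$ and $w^k_{i,t}\ge M$. The expected number of them is thus at most $\sum_k\Pi_k/M$. Each discarded pair has reward at most $R=\eta M$. By (17), the expected discarded reward is at most $\eta V+\eta^2K\,\mathsf{OPT}$. Together with (18), this gives

$$
\mathbb E\sum_tr_tx_t\ge\frac{(1-\eta)V-\eta^2K\,\mathsf{OPT}}{(1+4\eta)K}\ge\frac{1-3\eta}{1+4\eta}\,\mathsf{OPT}\ge(1-7\eta)\,\mathsf{OPT}.\qquad∎
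$$

**Proof of Lemma 6.** Write $r_t=r_{j(s_t)}$, and consider the martingale

$$
Z_t=\mathbb E\Big[\sum_{\tau=1}^Tr_\tau\ \Big|\ s_1,\dots,s_t\Big].
$$

By the Markov property, $Z_t$ can be evaluated after one backward induction. We may assume $Z_0>0$. We have $r_t\le Z_t$. We also have $Z_0\le T\cdot\mathsf{OPT}$, since $\mathbb E[r_t]\le\mathsf{OPT}$ for each $t$.

Let $\mathbb Q$ be the law with density $Z_T/Z_0$. Under $\mathbb Q$, each transition probability is multiplied by $Z_{t+1}/Z_t$, so continuations can be sampled in polynomial time.

Put $r'_t=r_t/Z_t\in[0,1]$ when $Z_t>0$. When $Z_t=0$, no positive reward can occur, and we reject all requests. The histories with $Z_t>0$ that are possible under the original law are exactly those possible under $\mathbb Q$. The two instances therefore have the same feasible policies on these histories. Every online policy $x$ satisfies

$$
\mathbb E\sum_tr_tx_t=Z_0\cdot\mathbb E_{\mathbb Q}\sum_tr'_tx_t .
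$$

The optimal value of the instance $(\mathbb Q,r')$ is thus $\mathsf{OPT}/Z_0\ge1/T$.

Now replace every $r'_t<\eta/T^2$ by zero. This raises the value of no policy. It lowers the optimal value by at most $\eta/T$, which is at most an $\eta$ fraction of that value. After multiplication by $T^2/\eta$, the rewards lie in $\{0\}\cup[1,T^2/\eta]$. ∎
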